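\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Observation,sibling=theorem]{observation}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Example,sibling=theorem,style=definition]{example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Econt}{E_{\mathrm{cont}}}

\title{Recognizing Oriented Interval Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{oriented interval graph} is the mixed intersection graph of a set of intervals that each point left or right. Two overlapping intervals that point the same way are joined by an arc in that direction, and any other two intersecting intervals are joined by an undirected edge. Gutowski et al.~[GD 2022] asked whether these graphs can be recognized in polynomial time. Bachmann et al.~[ESA 2026] gave linear-time algorithms for inputs that also specify all orientations or all nested pairs. They left open the general problem and the problem with a prescribed order of the maximal cliques.

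We solve both problems in linear time. The main structural result is that the possible orientations of an oriented interval graph are exactly the proper 2-colorings of a \emph{conflict graph}, which does not depend on any representation. More generally, we decide in linear time whether there is a representation that extends a partial orientation, a partial order of the maximal cliques, and a partial representation, with or without a prescribed set of nested pairs. In contrast, the problem is NP-complete if nesting and overlapping may be prescribed for only some of the edges.
\end{abstract}

\section{Introduction}

A \emph{mixed graph} has undirected \emph{edges} and directed \emph{arcs}. Interval graphs, the intersection graphs of intervals on the real line, have several mixed variants in which the relative position of two intersecting intervals decides how they are joined. The variant studied here is due to Gutowski, Mittelst\"adt, Rutter, Spoerhase, Wolff, and Zink~\cite{GD22}, who were motivated by edge routing in layered graph drawing. Every interval points left or right. If two intervals overlap (that is, they intersect but are not nested) and point the same way, then they are joined by an arc in their common direction. All other intersecting pairs are joined by an edge. The resulting mixed graphs are called \emph{bidirectional} interval graphs in~\cite{GD22} and \emph{oriented interval graphs} in~\cite{ESA26}.

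An undirected graph is an interval graph exactly if it has a \emph{clique order}, a linear order of its maximal cliques in which the cliques containing any given vertex are consecutive~\cite{FG65}. This can be tested in linear time~\cite{BL76}. Gutowski et al.~\cite{GD22} gave a quadratic-time recognition algorithm for the mixed graphs in which all intervals point the same way, and they asked whether oriented interval graphs can be recognized in polynomial time. A subsequent paper~\cite{ISAAC23} recognizes the variant in which arcs encode containment and shows that coloring oriented interval graphs is NP-hard. It again lists their recognition as open.

The closest work is that of Bachmann, Fiala, M\"unch, Rutter, Stumpf, and Wolff~\cite{ESA26}. They describe a representation by three ingredients: the orientation~$\varphi$ of the intervals, the clique order~$\sigma$, and the set~$\Econt$ of \emph{containment edges}, whose intervals are nested. Their two main theorems solve the recognition problem in linear time if $\Econt$ is given or if $\varphi$ is given. They leave open the case that only $\sigma$ is given and the case that nothing is given.

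\paragraph{Our Contribution.}
We show that no additional input is needed.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is a linear-time algorithm that decides whether a mixed graph is an oriented interval graph and, if so, computes an oriented interval representation of it.
\end{restatable}

The reason is that the orientation can be found before anything else is known about the representation. An \emph{arc component} of a mixed graph~$G$ is the vertex set of a weakly connected component of the graph that remains when all undirected edges are deleted. A vertex \emph{cuts} an arc component~$K$ if it belongs to some, but not all, of the maximal cliques that meet~$K$. The \emph{conflict graph} has the arc components as nodes, and two of them are adjacent if each has a vertex that cuts the other. An orientation is \emph{admissible} if it is constant on each arc component and properly 2-colors the conflict graph. A clique order is \emph{compatible} with an orientation if, along every arc, neither the first nor the last clique moves against the orientation of the arc's endpoints. In Section~\ref{sec:structure} we prove that these local conditions describe all possible choices.

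\begin{restatable}{theorem}{thmstructure}\label{thm:structure}
Let $G$ be an oriented interval graph, let $\varphi$ be an orientation of~$G$, and let $\sigma$ be a clique order of~$G$.
\begin{enumerate}
\item[(a)] $G$ has an oriented interval representation with orientation~$\varphi$ and clique order~$\sigma$ if and only if $\varphi$ is admissible and $\sigma$ is compatible with~$\varphi$.
\item[(b)] $G$ has an oriented interval representation with orientation~$\varphi$ if and only if $\varphi$ is admissible.
\end{enumerate}
\end{restatable}

By part~(b), one can recognize oriented interval graphs by passing an arbitrary proper 2-coloring of the conflict graph to the algorithm of Bachmann et al.\ for a given orientation. In Section~\ref{sec:algorithm} we give a direct algorithm instead, which does not depend on theirs and which allows parts of the representation to be prescribed. Together with Section~\ref{sec:econt}, it yields the following.

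\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
Suppose that a mixed graph~$G$ is given together with any combination of the following:
\begin{enumerate}
\item[(P1)] the orientations of some of the vertices;
\item[(P2)] a set of pairs $(C,D)$ of maximal cliques such that $C$ has to precede~$D$;
\item[(P3)] an oriented interval representation of an induced subgraph, with sorted endpoints, that has to be extended;
\item[(P4)] the exact set $\Econt\subseteq E(G)$ of containment edges.
\end{enumerate}
In time linear in the size of the input, one can compute an oriented interval representation of~$G$ that meets all given requirements or decide that there is none.
\end{restatable}

Theorem~\ref{thm:general} contains both main theorems of~\cite{ESA26}, and (P2) covers a prescribed clique order. Item (P3) is the partial representation extension problem, which was solved in linear time for undirected interval graphs by Bl\"asius and Rutter~\cite{BR16} and by Klav\'ik et al.~\cite{KKOSV17}. Among the three ingredients, only the containment edges must be given completely or not at all. This restriction cannot be removed unless $\mathrm{P}=\mathrm{NP}$.

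\begin{restatable}{theorem}{thmhard}\label{thm:hard}
Given a mixed graph~$G$ and sets $E_1\subseteq E_2\subseteq E(G)$, it is NP-complete to decide whether $G$ has an oriented interval representation with $E_1\subseteq\Econt\subseteq E_2$. This holds even if $G$ is a complete graph without arcs, and whether or not the orientation is prescribed.
\end{restatable}

\section{Preliminaries}\label{sec:prelims}

Throughout, $G$ is a mixed graph with vertex set~$V$ and set $E(G)$ of undirected edges. It has $n$ vertices and a total of $m$ edges and arcs, and any two vertices are joined by at most one edge or arc. Adjacency, cliques, and interval representations refer to the underlying undirected graph. We assume that this is an interval graph. In time $O(n+m)$ one can test this and compute the set $\Cl$ of maximal cliques together with a clique order; the total size of these cliques is $O(n+m)$~\cite{BL76}. The cliques in (P2) are specified by their indices in a list of~$\Cl$.

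\paragraph{Interval Representations and Clique Orders.}
An \emph{interval representation}~$\I$ assigns to each vertex~$v$ an interval $I_v=[l_v,r_v]$ such that two vertices are adjacent exactly if their intervals intersect. All $2n$ endpoints are distinct. The \emph{endpoint orders} $(<_L,<_R)$ of~$\I$ sort the vertices by left and by right endpoints. Two intervals are nested exactly if these orders disagree on them. Moreover, $r_u<l_v$ holds exactly if $u<_Lv$ and $u,v$ are non-adjacent. Hence the endpoint orders determine the order of all endpoints. Our algorithms return a representation as this sorted list.

For $v\in V$ and $W\subseteq V$ let
\[
 X_v=\{C\in\Cl\mid v\in C\}\qquad\text{and}\qquad X_W=\bigcup_{v\in W}X_v .
\]
Distinct vertices $u,v$ are adjacent exactly if $X_u\cap X_v\neq\emptyset$. In a clique order $\sigma=(C_1,\dots,C_k)$ we have $X_v=\{C_{a_v},\dots,C_{b_v}\}$ for some indices $a_v\le b_v$, and we call $[a_v,b_v]$ the \emph{range} of~$v$. If $W$ induces a connected subgraph, then $X_W$ is consecutive in every clique order. In a representation, the sets $\bigcap_{v\in C}I_v$ with $C\in\Cl$ are pairwise disjoint intervals, and their left-to-right order is the clique order \emph{of} the representation.

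A pair $(<_L,<_R)$ of linear orders on a subset of~$V$ \emph{follows}~$\sigma$ if $u<_Lv$ implies $a_u\le a_v$ and $u<_Rv$ implies $b_u\le b_v$. The endpoint orders of a representation follow its clique order. Conversely, choose \emph{offsets} $\delta_v,\varepsilon_v\in(0,\frac12)$ such that the $\delta_v$ are distinct and the $\varepsilon_v$ are distinct. Then the intervals
\[
 I_v=[a_v-\delta_v,\ b_v+\varepsilon_v]
\]
form a representation with clique order~$\sigma$, which we call \emph{standard}. Letting $\delta_v$ decrease along~$<_L$ and $\varepsilon_v$ increase along~$<_R$ gives the following.

\begin{observation}\label{obs:standard}
Any pair of linear orders on~$V$ that follows a clique order~$\sigma$ is the pair of endpoint orders of a standard representation with clique order~$\sigma$. It can be computed in linear time.
\end{observation}

\paragraph{Oriented Interval Representations.}
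An \emph{orientation} is a map $\varphi\colon V\to\{-1,+1\}$, where $+1$ stands for right and $-1$ for left. In terms of the endpoint orders, the definition from the introduction reads as follows.

\begin{definition}
An interval representation~$\I$ and an orientation~$\varphi$ form an \emph{oriented interval representation} $(\I,\varphi)$ of~$G$ if two conditions hold.
\begin{enumerate}
\item[(R1)] For every arc $(u,v)$ we have $\varphi(u)=\varphi(v)$. If this value is~$+1$, then $u$ precedes~$v$ in both endpoint orders. Otherwise $v$ precedes~$u$ in both.
\item[(R2)] For every edge $\{u,v\}$ with $\varphi(u)=\varphi(v)$, the intervals $I_u$ and $I_v$ are nested.
\end{enumerate}
A clique order is \emph{compatible} with~$\varphi$ if every arc $(u,v)$ satisfies $\varphi(u)(a_v-a_u)\ge0$ and $\varphi(u)(b_v-b_u)\ge0$.
\end{definition}

By (R1), the clique order of an oriented interval representation is compatible with its orientation.

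We denote the partial representation in (P3) by $(\I',\varphi')$, its vertex set by~$V'$, and its endpoint orders by $(<'_L,<'_R)$. If none is given, then $V'=\emptyset$. Up to an increasing bijection of the real line, $(\I,\varphi)$ extends $(\I',\varphi')$ exactly if $\varphi$, $<_L$, and $<_R$ extend $\varphi'$, $<'_L$, and $<'_R$. We regard $\varphi'$ as part of (P1).

\paragraph{PQ-Trees and Matching Representations.}
We use two tree structures, which we describe in common terms. An \emph{order tree} on a set~$Z$ is a rooted tree with leaf set~$Z$ whose inner nodes have at least two children and are \emph{free} or \emph{rigid}. The children of a free node may be ordered arbitrarily. A rigid node has one or two \emph{switches} of its own, each with value $+1$ or~$-1$, and every setting of them yields an order of its children. For any two children $y,y'$, the statement ``$y$ precedes~$y'$'' is equivalent to one particular switch having one particular value, and both can be found in constant time. The tree \emph{represents} all orders of~$Z$ that result from ordering the children of every node in an allowed way.

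A PQ-tree is an order tree. Its P-nodes are free, and its Q-nodes are rigid with one switch, which reverses the order of the children.

\begin{proposition}[Booth and Lueker~\cite{BL76}]\label{prop:pq}
Let $\F$ be a family of non-empty subsets of~$Z$. In time $O(|Z|+\sum_{A\in\F}|A|)$ one can compute a PQ-tree that represents exactly the orders of~$Z$ in which every set of~$\F$ is consecutive, or decide that there is no such order.
\end{proposition}

A \emph{matching representation} of an undirected graph~$H$ is a pair $(<_L,<_R)$ of linear orders on its vertices that disagree exactly on the adjacent pairs. Given~$H$, either order determines the other. The \emph{modular decomposition} of~$H$ is a rooted tree with leaf set~$V(H)$. The set $M_\mu$ of leaves below a node~$\mu$ is a module, that is, every vertex outside~$M_\mu$ is adjacent to all or none of~$M_\mu$. The adjacencies between the modules of the children of~$\mu$ define the \emph{quotient graph} of~$\mu$, which is complete, edgeless, or prime. The following combines Gallai's theory~\cite{Gallai67} with the algorithms of McConnell and Spinrad~\cite{MS99}; see also~\cite[Theorem~5]{MRS24}.

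\begin{proposition}\label{prop:md}
In linear time one can compute the modular decomposition of~$H$, decide whether $H$ has a matching representation, and compute one if so. In that case the matching representations of~$H$ are exactly those obtained by choosing a matching representation of every quotient graph and substituting these into each other along the tree. A prime quotient graph has four matching representations, which arise from any one of them by exchanging the two orders, reversing both, or doing both or neither.
\end{proposition}

Thus the modular decomposition is an order tree that represents the orders~$<_L$ of the matching representations of~$H$. Nodes with a complete or edgeless quotient are free. A prime node is rigid with two switches, one for the adjacent and one for the non-adjacent pairs of children. Indeed, exchanging the two orders changes $<_L$ exactly on the adjacent pairs, and reversing them changes it on all pairs. The choices made at the nodes also give~$<_R$ in linear time.

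\paragraph{Ordering with Signs.}
Consider variables with values in $\{-1,+1\}$. A \emph{literal} is a variable, the negative of a variable, or one of the constants~$\pm1$. Given a system of equations between literals, two variables are \emph{linked} if they are identical or connected by a chain of equations with two variables each. A \emph{constraint} $(x,y,s)$ consists of distinct elements $x,y\in Z$ and a literal~$s$. It demands that $x$ precede~$y$ if $s=+1$, and that $y$ precede~$x$ if $s=-1$. In an order tree on~$Z$, it is \emph{located} at the lowest common ancestor of $x$ and~$y$.

Without variables, the next lemma is due to Klav\'ik et al.~\cite{KKOSV17} for PQ-trees, and to Bachmann et al.~\cite{ESA26}, building on~\cite{MRS24}, for modular decompositions.

\begin{lemma}\label{lem:signs}
Suppose that we are given an order tree, a system of equations between literals, and a set of constraints. Assume that, for every free node, all variables of the constraints located at that node are linked. Then we can find in linear time a solution of the equations and a represented order that together satisfy all constraints, or decide that they do not exist.
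\end{lemma}

\begin{proof}
For every constraint $(x,y,s)$ we compute its location~$\mu$~\cite{HT84}. The children of~$\mu$ above $x$ and above~$y$ can then be read off the stack of one depth-first search. The constraint concerns only the order of these two children. If $\mu$ is rigid, the constraint is therefore an equation between $s$ and a switch of~$\mu$ or its negative. We add it to the system, treating switches as variables.

Let $\mu$ be free. After one graph search in the original system, which serves all nodes, every literal occurring at~$\mu$ is expressed as a constant or as $\pm t$ for a single variable~$t$. For each value of~$t$, the constraints at~$\mu$ form a digraph on the children of~$\mu$, and they can be satisfied exactly if it is acyclic. If neither digraph is acyclic, we reject. If exactly one is, we add an equation that fixes~$t$ accordingly.

The solutions of the enlarged system are exactly the assignments for which the children of all nodes can be ordered as required. We find one by a graph search and then sort the children of each free node topologically.
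\end{proof}

\section{Admissible Orientations}\label{sec:structure}

In this section we prove Theorem~\ref{thm:structure} in three steps. We first show that the orientation of every representation is admissible. Then we transfer a representation to any admissible orientation with a compatible clique order. Finally, we show that every admissible orientation of an oriented interval graph has a compatible clique order.

\subsection{The Conflict Graph}

We need the notions from the introduction for arbitrary vertex sets.

\begin{definition}
A vertex~$v$ \emph{cuts} a set $W\subseteq V$ if $X_v\cap X_W\neq\emptyset$ and $X_W\not\subseteq X_v$. A set~$W'$ \emph{cuts}~$W$ if one of its vertices does. Two disjoint sets \emph{conflict} if each cuts the other. An orientation is \emph{admissible} if it is constant on every arc component and takes different values on conflicting arc components.
\end{definition}

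If $\varphi$ is constant on an arc component~$K$, we write $\varphi(K)$ for its value. The conflict graph plays a role similar to that of the crossing graph when chords are distributed over the two sides of a line~\cite{EI71}. Here, however, the order along the line is unknown, and the definition uses only the sets~$X_v$.

\begin{example}
Let $G$ have the maximal cliques $\{u,v,w\}$, $\{v,w,x\}$, and $\{v,y\}$, and let $(u,v)$ be its only arc. Any two of the sets $X_u,X_v,X_w,X_x,X_y$ are disjoint or nested, so the underlying graph forces no overlap. Still, $w$ cuts $\{u,v\}$ and $v$ cuts~$\{w\}$. Indeed, if $w$ had the orientation of $u$ and~$v$, we would get $I_u\subset I_w\subset I_v$, although $I_u$ and $I_v$ must overlap.
\end{example}

For an arc component~$K$, the union $I(K)=\bigcup_{v\in K}I_v$ is an interval.

\begin{lemma}\label{lem:nest}
Let $(\I,\varphi)$ be an oriented interval representation of~$G$.
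\begin{enumerate}
\item[(a)] Let $K\neq K'$ be arc components with $\varphi(K)=\varphi(K')$, and let $I_u\subset I_v$ for some $u\in K$ and $v\in K'$. Then $I(K)\subsetneq I_v$, and $K'$ does not cut~$K$.
\item[(b)] The orientation $\varphi$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1), $\varphi$ is constant on arc components.

(a) By (R2), intersecting intervals of $K$ and~$K'$ are nested. Let $u'$ be joined to~$u$ by an arc. Then $I_{u'}$ meets~$I_v$. It cannot contain~$I_v$, because it does not contain~$I_u$. Hence $I_{u'}\subset I_v$. Continuing along arcs gives $I(K)\subseteq I_v$, and the inclusion is strict as endpoints are distinct.

Now let $v'\in K'$ with $X_{v'}\cap X_K\ne\emptyset$. Then $v'$ has a neighbor $w\in K$. If $I_{v'}\subset I_w$, then the first paragraph, with the roles of $K$ and $K'$ exchanged, gives $I_v\subseteq I(K')\subsetneq I_w\subset I_v$, which is absurd. So $I_w\subset I_{v'}$. The first paragraph now gives $I(K)\subset I_{v'}$ and thus $X_K\subseteq X_{v'}$.

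(b) Two conflicting arc components are joined by an edge. If they had the same orientation, its intervals would be nested, and by~(a) one of the components would not cut the other.
\end{proof}

\subsection{Transferring a Representation}

The next lemma rests on the fact that an arc component has the same shape in all compatible clique orders, because the relative positions of its ranges are determined by the sizes of the sets~$X_v$ and of their intersections. An argument of this kind for overlapping sets goes back to Fulkerson and Gross~\cite{FG65}. The set~$V'$ is needed only for (P3).

\begin{lemma}\label{lem:transfer}
Let $(\I,\varphi)$ be an oriented interval representation of~$G$. Let $\varphi^*$ be an admissible orientation and let $\sigma^*$ be a clique order compatible with~$\varphi^*$. Then $G$ has an oriented interval representation $(\I^*,\varphi^*)$ with clique order~$\sigma^*$.

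Suppose in addition that $\varphi^*$ and $\varphi$ agree on a set $V'\subseteq V$ and that the endpoint orders of~$\I$, restricted to~$V'$, follow~$\sigma^*$. Then $\I^*$ can be chosen such that its endpoint orders agree with those of~$\I$ on any two vertices of~$V'$ that have the same orientation.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:standard} we may assume that $\I$ is standard. Let $[a_v,b_v]$ be the range of~$v$ in the clique order of~$\I$, and let $[a^*_v,b^*_v]$ be its range in~$\sigma^*$.

\smallskip\noindent\emph{Moving one arc component.}
Let $(u,v)$ be an arc in an arc component~$K$. If $\varphi(K)=+1$, then $a_u\le a_v\le b_u\le b_v$, so $a_v-a_u=|X_u\setminus X_v|$ and $b_v-b_u=|X_v\setminus X_u|$. The case $\varphi(K)=-1$ is symmetric. We have used only compatibility, so the same applies to $\varphi^*$ and~$\sigma^*$, and
\[
 \varphi(K)\,(a_v+b_v-a_u-b_u)=|X_u\mathbin{\triangle}X_v|=\varphi^*(K)\,(a^*_v+b^*_v-a^*_u-b^*_u).
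\]
Put $\eta=\varphi(K)\varphi^*(K)$. As $K$ is connected by arcs, the number $c=\frac12(a^*_v+b^*_v)-\frac\eta2(a_v+b_v)$ is the same for all $v\in K$. Both ranges of~$v$ have length $|X_v|-1$. Hence the isometry $\tau_K(x)=\eta x+c$ maps $[a_v,b_v]$ onto $[a^*_v,b^*_v]$ for every $v\in K$, and
\[
 \tau_K(I_v)=[a^*_v-\delta^*_v,\ b^*_v+\varepsilon^*_v]\qquad\text{for some }\delta^*_v,\varepsilon^*_v\in(0,\tfrac12).
\]
The map $\tau_K$ is a reflection if the orientation of~$K$ changes, and a translation otherwise. So these intervals satisfy (R1) and (R2) for~$\varphi^*$ within~$K$.

\smallskip\noindent\emph{Ordering the arc components.}
Let $\kappa(K)=(|X_K|,\ \min_{v\in K}|X_v|)$, and compare these pairs lexicographically. We claim that the following holds for distinct arc components $K,K'$ with $X_K\cap X_{K'}\neq\emptyset$.
\begin{itemize}
\item[$(*)$] If $K'$ does not cut~$K$, then $\kappa(K)\le\kappa(K')$. If moreover $\kappa(K)=\kappa(K')$, then $K$ does not cut~$K'$ either.
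\end{itemize}
Indeed, some $X_v$ with $v\in K'$ meets $X_K$ and hence contains it, so $X_K\subseteq X_{K'}$. If this inclusion is strict, we are done. Otherwise every $X_v$ with $v\in K'$ meets~$X_K$ and hence equals it. Then $\kappa(K')=(|X_K|,|X_K|)\ge\kappa(K)$. Equality means that $X_u=X_K=X_{K'}$ for all $u\in K$, and then $K$ does not cut~$K'$. This proves~$(*)$.

Number the arc components $K_1,\dots,K_N$ by increasing~$\kappa(K)$. Break ties by increasing length of~$I(K)$, and any remaining ties arbitrarily. For $v\in K_i$ define
\[
 I^*_v=[a^*_v-f_i(\delta^*_v),\ b^*_v+f_i(\varepsilon^*_v)],\qquad\text{where } f_i(x)=\frac{i-1+2x}{2N}.
\]
The offsets of~$K_i$ now lie strictly between $\frac{i-1}{2N}$ and~$\frac i{2N}$. So $\I^*$ is a standard representation with clique order~$\sigma^*$. Since $f_i$ is increasing, the endpoints within~$K_i$ are ordered as for the intervals $\tau_{K_i}(I_v)$. Thus (R1) holds, and (R2) holds within every arc component.

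Consider an edge $\{u,v\}$ with $u\in K_i$, $v\in K_j$, $i<j$, and $\varphi^*(u)=\varphi^*(v)$. As $\varphi^*$ is admissible, one of $K_i,K_j$ does not cut the other. If $K_i$ does not cut~$K_j$, then $(*)$ and the numbering give $\kappa(K_i)=\kappa(K_j)$, so $K_j$ does not cut~$K_i$ either. Hence $K_j$ does not cut~$K_i$ in any case, and $X_u\subseteq X_{K_i}\subseteq X_v$. The offsets of~$v$ exceed those of~$u$, so
\begin{equation}\label{eq:nested}
 I^*_u\subset I^*_v .
\end{equation}
This establishes (R2) and proves the first statement.

\smallskip\noindent\emph{The vertices of~$V'$.}
Let $u,v\in V'$ have the same orientation, and let $K$ and $K'$ be their arc components. If $K=K'$, then $\tau_K$ is a translation, and the order of the endpoints is kept. If $u$ and $v$ are non-adjacent and $l_u<l_v$, then $a^*_u\le a^*_v$ by assumption, so $u$ lies to the left of~$v$ in both representations. In the remaining case $K\ne K'$ and, say, $I_u\subset I_v$. By Lemma~\ref{lem:nest}(a), $K'$ does not cut~$K$, and $I(K)$ is shorter than~$I(K')$. By~$(*)$, $K$ is numbered before~$K'$, and \eqref{eq:nested} gives $I^*_u\subset I^*_v$.
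\end{proof}

\subsection{Reversing a Component of the Conflict Graph}

A \emph{cluster} is the union of the arc components in one connected component of the conflict graph. Every cluster induces a connected subgraph of~$G$. We use three immediate consequences of the definition of cutting, valid for all $A,B\subseteq V$.
\begin{enumerate}
\item[(C1)] If $X_A\subseteq X_B$, then every vertex that cuts~$A$ also cuts~$B$.
\item[(C2)] If $X_A\cap X_B\neq\emptyset$, then every vertex that cuts $A\cup B$ cuts $A$ or~$B$.
\item[(C3)] If $A$ cuts~$B$ and $B$ does not cut~$A$, then $X_A\subseteq X_B$.
\end{enumerate}
For (C2), note that a set that contains or avoids each of two intersecting sets contains both or avoids both. For (C3), some $X_v$ with $v\in B$ meets~$X_A$ and hence contains it.

\begin{lemma}\label{lem:clusters}
No two clusters conflict.
\end{lemma}

\begin{proof}
Let $A,B,D$ be pairwise disjoint sets such that $A$ conflicts with~$B$ and $D$ conflicts with $A\cup B$. We claim that $D$ conflicts with $A$ or with~$B$. Suppose not. By (C2) and symmetry, we may assume that $D$ cuts~$A$. Then $A$ does not cut~$D$. So $B$ cuts~$D$, and $D$ does not cut~$B$. By (C3) we have $X_B\subseteq X_D$. But $A$ cuts~$B$, so by (C1) it cuts~$D$, a contradiction.

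Now start with the partition of~$V$ into arc components, and merge two conflicting parts as long as possible. By the claim, it remains true that every part lies in a cluster and that conflicting parts lie in the same cluster. At the end no two parts conflict, so by (C1) any two conflicting arc components lie in the same part. Hence the final parts are the clusters.
\end{proof}

Bachmann et al.~\cite{ESA26} reverse a part of a representation by mirroring it and then mirroring the pieces nested inside it back. Lemma~\ref{lem:clusters} lets us apply this idea to clusters and clique orders.

\begin{lemma}\label{lem:flip}
Let $\varphi$ be an admissible orientation that has a compatible clique order, and let $\varphi^*$ arise from~$\varphi$ by changing the sign on one cluster~$S$. Then $\varphi^*$ has a compatible clique order.
\end{lemma}

\begin{proof}
Let $\sigma$ be compatible with~$\varphi$. Call a cluster $T\neq S$ \emph{inner} if it cuts~$S$. By Lemma~\ref{lem:clusters}, $S$ cuts no inner cluster~$T$, and so $X_T\subseteq X_S$ by (C3). Consider the intersection graph of the sets~$X_T$ of the inner clusters, and let $Y_1,\dots,Y_r$ be the unions of its connected components. These are disjoint subsets of~$X_S$. Like $X_S$, they are consecutive in~$\sigma$. By repeated use of (C2), every $X_v$ with $v\in S$ contains or avoids each~$Y_j$.

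Obtain $\sigma^*$ from~$\sigma$ by reversing the block~$X_S$ and then reversing each block~$Y_j$ again. We track the set of positions occupied by~$X_v$. If $v\in S$, the first reversal reflects this set, and the later ones do not change it. If $v$ lies in an inner cluster, then $X_v$ lies in some~$Y_j$, and its positions are shifted by an amount that depends only on~$j$. Any other vertex~$v$ does not cut~$S$, so $X_v$ contains or avoids~$X_S$, and its set of positions stays the same.

Hence $\sigma^*$ is a clique order. The ranges in~$S$ have undergone a common reflection, and the ranges in any other cluster a common translation. Every arc lies within a cluster, so $\sigma^*$ is compatible with~$\varphi^*$.
\end{proof}

This gives the main result of the section.

\thmstructure*

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:nest}(b) and (R1). For the converse, fix any oriented interval representation $(\I_0,\varphi_0)$ of~$G$. Applying Lemma~\ref{lem:transfer} to it proves~(a). If $\varphi$ is admissible, then $\varphi$ and $\varphi_0$ are proper 2-colorings of the conflict graph, so they differ exactly on a union of clusters. Applying Lemma~\ref{lem:flip} once for each of these clusters yields a clique order compatible with~$\varphi$. Now (b) follows from~(a).
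\end{proof}

In particular, an oriented interval graph with $c$ clusters has exactly $2^c$ orientations that occur in a representation.

\section{The Recognition Algorithm}\label{sec:algorithm}

In this section the input may include (P1), (P2), and (P3), but not (P4). The algorithm has two steps. It first computes an admissible orientation with a compatible clique order. It then tries to construct a representation for this pair. By Lemma~\ref{lem:transfer}, no other pair needs to be tried.

\subsection{Computing an Orientation and a Clique Order}

A pair $(\varphi,\sigma)$ is a \emph{candidate} if $\varphi$ is admissible and satisfies (P1), $\sigma$ is a clique order that is compatible with~$\varphi$ and satisfies (P2), and $(<'_L,<'_R)$ follows~$\sigma$. The orientation and the clique order of any representation satisfying (P1)--(P3) form a candidate.

\begin{lemma}\label{lem:candidate}
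In linear time one can compute the conflict graph, and either compute a candidate or decide that there is none.
\end{lemma}

\begin{proof}
Compute any clique order and store every set~$X_v$, and the set~$X_K$ of every arc component~$K$, by its first and last position in that order. For two such sets we can then test inclusion, and find an element of a non-empty difference, in constant time.

\smallskip\noindent\emph{Equations.}
A vertex outside~$K$ that cuts~$K$ has a neighbor in~$K$. So we test, for every edge between different arc components, whether each of its ends cuts the component of the other end. Radix sorting the resulting pairs of components yields the conflict graph. We introduce a variable~$s_K$ for the orientation of each arc component~$K$. Admissibility is expressed by the equations $s_K=-s_{K'}$ for conflicting $K,K'$, and (P1) by equations $s_K=\pm1$.

\smallskip\noindent\emph{Constraints.}
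For the unknown clique order~$\sigma$, let $\sigma^{+1}=\sigma$ and let $\sigma^{-1}$ be its reversal. Write $u\preceq_s v$ if, in~$\sigma^s$, the first clique of~$X_u$ does not come after the first clique of~$X_v$. Thus $u\preceq_{+1}v$ means $a_u\le a_v$, and $u\preceq_{-1}v$ means $b_u\ge b_v$. Compatibility, and the requirement that $(<'_L,<'_R)$ follow~$\sigma$, are equivalent to the following \emph{groups} of conditions, each group having one literal.
\begin{itemize}
\item Each arc component~$K$ gives two groups. One consists of $u\preceq_{s_K}v$ for all arcs $(u,v)$ in~$K$, and the other of $v\preceq_{-s_K}u$ for the same arcs.
\item The partial representation gives two groups. One consists of $u\preceq_{+1}v$ whenever $u$ immediately precedes~$v$ in~$<'_L$, and the other of $v\preceq_{-1}u$ whenever $u$ immediately precedes~$v$ in~$<'_R$.
\end{itemize}
We translate these conditions into a family~$\F$ of sets that have to be consecutive and a set~$\Gamma$ of constraints on~$\Cl$. Initially, $\F$ consists of the sets~$X_v$, and $\Gamma$ of the constraints $(C,D,+1)$ for the pairs in (P2). Consider a condition $u\preceq_sv$ in some group.
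\begin{enumerate}
\item If $X_v\subseteq X_u$, it holds in every clique order.
\item If $X_u$ and $X_v$ are incomparable, pick $C\in X_u\setminus X_v$ and $D\in X_v\setminus X_u$. In a clique order the condition is equivalent to the constraint $(C,D,s)$, which we add to~$\Gamma$.
\item If $X_u\subsetneq X_v$, it says that $X_u$ and $X_v$ have the same first clique in~$\sigma^s$.
\end{enumerate}
Treating the conditions of the third kind one at a time could make $\F$ too large. Instead we view those of one group as the edges of a graph. Let $z_1,\dots,z_t$ be the vertices of a connected component of this graph, sorted by~$|X_{z_i}|$. Its conditions hold exactly if all $X_{z_i}$ have the same first clique in~$\sigma^s$, that is, if $X_{z_i}$ is an initial segment of~$X_{z_{i+1}}$ for each $i<t$. If $X_{z_i}\not\subseteq X_{z_{i+1}}$, we reject. If the two sets are equal, nothing is required. Otherwise we add $X_{z_{i+1}}\setminus X_{z_i}$ to~$\F$, and we add one constraint $(C,D,s)$ with $C\in X_{z_i}$ and $D\in X_{z_{i+1}}\setminus X_{z_i}$ to~$\Gamma$. In a clique order, these two requirements together say precisely that $X_{z_i}$ is an initial segment of $X_{z_{i+1}}$ in~$\sigma^s$.

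The candidates are now exactly the solutions of the equations together with orders of~$\Cl$ that make all sets of~$\F$ consecutive and satisfy~$\Gamma$. Every vertex occurs in at most four groups, so the sets in~$\F$ have total size at most $5\sum_v|X_v|=O(n+m)$. All sorting can be done by one bucket sort, and the construction takes linear time. We apply Proposition~\ref{prop:pq} to~$\F$, and either reject or obtain a PQ-tree~$T$.

\smallskip\noindent\emph{Free nodes.}
To finish with Lemma~\ref{lem:signs}, we verify its hypothesis. Let $(C,D,\pm s_K)\in\Gamma$ be located at a P-node~$\mu$ of~$T$. By construction $C,D\in X_K$, and some $u\in K$ satisfies $C\in X_u$ and $D\notin X_u$.

We claim that $X_K$ contains every leaf~$B$ below~$\mu$. If $B\neq C,D$, then $T$ represents an order in which $B$ lies between $C$ and~$D$. Indeed, if $B$ lies below the same child of~$\mu$ as $C$ or~$D$, we reverse the subtree of that child if necessary. Otherwise we put the child above~$B$ between the children above $C$ and~$D$. Every order represented by~$T$ is a clique order, so $X_K$ is consecutive in it, and $B\in X_K$.

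Suppose that a constraint with variable~$s_{K'}$, where $K'\neq K$, is also located at~$\mu$. By the claim applied to~$K'$, we have $C,D\in X_{K'}$, so $u$ cuts~$K'$. Symmetrically, $K'$ cuts~$K$. Thus $K$ and $K'$ conflict, and $s_K$ and $s_{K'}$ are linked.
\end{proof}

\subsection{Constructing a Representation for a Candidate}

As in~\cite{ESA26}, we treat the two orientations separately by means of matching representations and then merge the results.

\begin{lemma}\label{lem:construct}
Given a candidate, one can in linear time compute an oriented interval representation of~$G$ satisfying (P1)--(P3), or decide that $G$ has no such representation.
\end{lemma}

\begin{proof}
Let $(\varphi,\sigma)$ be the candidate. For $s\in\{-1,+1\}$, let $V^s=\varphi^{-1}(s)$, and let $H^s$ be the graph on~$V^s$ formed by the undirected edges of~$G$ inside~$V^s$. We search for a matching representation $(<^s_L,<^s_R)$ of~$H^s$ that
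\begin{enumerate}
\item[(i)] follows~$\sigma$,
\item[(ii)] orders the ends of every arc in~$V^s$ as demanded by (R1), and
\item[(iii)] agrees with $(<'_L,<'_R)$ on $V'\cap V^s$.
\end{enumerate}
Suppose that $G$ has a representation satisfying (P1)--(P3), with any orientation and clique order. Lemma~\ref{lem:transfer} transfers it to $(\varphi,\sigma)$. In the transferred representation, two intervals of~$V^s$ are nested exactly if they are joined by an edge. So its endpoint orders, restricted to~$V^s$, form a matching representation of~$H^s$ with (i)--(iii). We may therefore reject if the search fails for some~$s$.

For the search, we express (i)--(iii) by requirements of the form $x<^s_Ly$ or $x<^s_Ry$. For~(i), partition $V^s$ according to the value of~$a_v$ into non-empty classes $A_1,\dots,A_t$, in increasing order, and require $x<^s_Ly$ for all $x\in A_i$, $y\in A_{i+1}$. The classes are disjoint cliques of~$G$, so the number of these requirements is
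\[
 \sum_{i<t}|A_i|\,|A_{i+1}|\le\sum_{i\le t}|A_i|^2\le n+2m .
\]
We do the same for $b_v$ and~$<^s_R$. Condition~(ii) takes two requirements per arc, and for~(iii) it suffices to consider consecutive vertices. A requirement $x<^s_Ry$ is equivalent to $y<^s_Lx$ if $x,y$ are adjacent in~$H^s$, and to $x<^s_Ly$ otherwise. One radix sort decides adjacency for all these pairs. We are left with $O(n+m)$ constraints on~$<^s_L$ without variables, so Proposition~\ref{prop:md} and Lemma~\ref{lem:signs} perform the search in linear time.

Assume that both searches succeed. We merge $<^{+1}_L$, $<^{-1}_L$, and $<'_L$ as follows. Go through the vertices $v\in V'$ in the order~$<'_L$. For each~$v$, output the vertices of $V^{\varphi(v)}$ that have not yet been output, in the order $<^{\varphi(v)}_L$, up to and including~$v$. Finally output the rest of~$V^{+1}$ and then the rest of~$V^{-1}$, each in its own order. By~(iii), the resulting list extends all three orders. Sort it stably by~$a_v$, using bucket sort. Since $a_v$ is non-decreasing along each of the three orders, the sorted list~$<_L$ still extends them. Construct $<_R$ in the same way with~$b_v$.

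The pair $(<_L,<_R)$ follows~$\sigma$, so Observation~\ref{obs:standard} gives a representation~$\I$ with these endpoint orders and clique order~$\sigma$. Every arc lies in one of the sets~$V^s$, as $\varphi$ is admissible. Hence (R1) follows from~(ii), and (R2) from the definition of~$H^s$. Requirements (P1) and (P2) hold because $(\varphi,\sigma)$ is a candidate, and (P3) holds because $<_L$ and $<_R$ extend $<'_L$ and~$<'_R$.
\end{proof}

We can now prove our main result.

\thmmain*

\begin{proof}
Apply Lemma~\ref{lem:candidate} with nothing prescribed. If there is no candidate, then $G$ is not an oriented interval graph. Otherwise apply Lemma~\ref{lem:construct}.
\end{proof}

\section{Prescribed Containment Edges}\label{sec:econt}

We first complete the proof of Theorem~\ref{thm:general} and then show that partial information about the containment edges makes the problem hard.

\subsection{Prescribing All Edges}

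Given $\Econt$, we use the augmented containment graph of Bachmann et al.~\cite{ESA26}. This is the undirected graph~$H^+$ on $V\cup\Cl$ whose edges are those of~$\Econt$ and all pairs $\{v,C\}$ with $v\in C$. Call a matching representation of~$H^+$ \emph{anchored} if $v<_LC$ whenever $v\in C$. The next lemma is essentially their characterization. We include the short proof.

\begin{lemma}\label{lem:augmented}
Restrict an anchored matching representation of~$H^+$ to~$V$ and to~$\Cl$. This yields the endpoint orders and the clique order of an interval representation of~$G$ whose nested pairs are exactly~$\Econt$. Conversely, the endpoint orders and the clique order of every such interval representation arise in this way.
\end{lemma}

\begin{proof}
The set~$\Cl$ is independent in~$H^+$, so $<_L$ and $<_R$ induce the same order~$\sigma$ on it. In an anchored matching representation, $v\in C$ holds exactly if $v<_LC$ and $C<_Rv$. So the non-empty set~$X_v$ is the intersection of a final and an initial segment of~$\sigma$. Hence $\sigma$ is a clique order, $C_{a_v}$ is the first clique after~$v$ in~$<_L$, and $C_{b_v}$ is the last clique before~$v$ in~$<_R$. Thus the restrictions of $<_L$ and $<_R$ to~$V$ follow~$\sigma$, and Observation~\ref{obs:standard} gives a representation. Its nested pairs are those on which the two orders disagree, that is, the pairs in~$\Econt$.

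Conversely, given an interval representation, add for every $C\in\Cl$ an interval in the interior of $\bigcap_{v\in C}I_v$. It is contained in the intervals of~$C$ and disjoint from all others. The endpoint orders of the enlarged set of intervals form an anchored matching representation of~$H^+$.
\end{proof}

\thmgeneral*

\begin{proof}
If (P4) is absent, we apply Lemmas~\ref{lem:candidate} and~\ref{lem:construct}. Otherwise we apply Proposition~\ref{prop:md} to~$H^+$, which has size $O(n+m)$. We either reject or obtain an order tree for the orders~$<_L$ of its matching representations.

Introduce a variable~$s_v$ for the orientation of each $v\in V$. The equations are $s_u=s_v$ for every arc $(u,v)$, $s_u=-s_v$ for every edge $\{u,v\}\in E(G)\setminus\Econt$, and those given by (P1). Every arc $(u,v)$ gives the constraint $(u,v,s_u)$. As $u$ and $v$ are non-adjacent in~$H^+$, this also fixes their order in~$<_R$. Being anchored, (P2), and (P3) give linearly many constraints without variables, where requirements on~$<_R$ are converted as in the proof of Lemma~\ref{lem:construct}. By Lemma~\ref{lem:augmented}, (R1), and (R2), this system has a solution exactly if the desired representation exists, and a solution yields one in linear time.

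It remains to verify the hypothesis of Lemma~\ref{lem:signs}. Suppose that the constraint of an arc $(u,v)$ is located at a free node~$\mu$. Since $u$ and $v$ are non-adjacent in~$H^+$, the quotient graph of~$\mu$ is edgeless. Let $C$ be a maximal clique containing $u$ and~$v$. In~$H^+$ it is adjacent to leaves below two different children of~$\mu$, so it does not belong to the module~$M_\mu$. It is therefore adjacent to all of~$M_\mu$, which means that $M_\mu\subseteq C$. Consequently, any two leaves below different children of~$\mu$ are vertices of~$G$ that are joined by an arc or by an edge outside~$\Econt$. Their variables share an equation. Hence all variables $s_w$ with $w\in M_\mu$ are linked, and these include all variables of constraints located at~$\mu$.
\end{proof}

\subsection{Prescribing Some Edges}

We reduce from \textsc{Betweenness}, which is NP-complete~\cite{Opatrny79}. An instance consists of a finite set~$P$ and a set of triples $(x,y,z)$ of distinct elements of~$P$. The question is whether $P$ has a linear order in which $y$ lies between $x$ and~$z$ for every triple. The use of two intervals per triple is modeled on the hardness proofs for interval sandwich problems by Golumbic, Kaplan, and Shamir~\cite{GKS94}.

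\thmhard*

\begin{proof}
The orientation and the order of the endpoints form a certificate, so the problem is in NP.

Given an instance of \textsc{Betweenness}, let $G$ be the complete undirected graph whose vertices are the elements of~$P$, a vertex~$q_0$, and two vertices $q_{t,x}$ and $q_{t,z}$ for every triple $t=(x,y,z)$. We require that
\begin{itemize}
\item $q_0$ overlap every element of~$P$,
\item $q_{t,x}$ overlap $x$ and~$y$ and be nested with~$z$, and
\item $q_{t,z}$ overlap $z$ and~$y$ and be nested with~$x$.
\end{itemize}
That is, $E_1$ consists of the pairs required to be nested, and $E(G)\setminus E_2$ of the pairs required to overlap.

Suppose that a representation exists. By (R2), all elements of~$P$ are oriented opposite to~$q_0$. Again by (R2), their intervals form a chain under inclusion. Let $J_1\subset J_2\subset J_3$ be three of these intervals. An interval nested with~$J_2$ contains~$J_1$ or is contained in~$J_3$, so it does not overlap both of them. Applied to~$q_{t,x}$, this shows that $z$ is not the middle one of $x,y,z$ in the chain. Applied to~$q_{t,z}$, it shows the same for~$x$. So the chain solves the instance.

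Conversely, identify $P$ with $\{1,\dots,p\}$ according to a solution. Represent $i\in P$ by $[-i,i]$, oriented to the right. All other intervals are oriented to the left. Represent $q_0$ by $[-\frac12,p+1]$. Choose distinct numbers $\theta_t\in(0,\frac12)$ for the triples. For $t=(x,y,z)$ we may assume $x<y<z$ by symmetry. Put $\alpha=y+\theta_t$ and $\beta=y-\theta_t$, and represent
\[
 q_{t,x}\ \text{ by }\ \Bigl[-\frac{\alpha}{4p},\ \alpha\Bigr]\qquad\text{and}\qquad q_{t,z}\ \text{ by }\ [-\beta,\ p+1+\beta].
\]
All intervals contain~$0$, and all endpoints are distinct. The intervals of the first kind form a chain inside~$I_{q_0}$, and those of the second kind form a chain of intervals containing~$I_{q_0}$. So intervals of equal orientation are nested, and we have an oriented interval representation of~$G$. The interval of~$q_0$ overlaps every $[-i,i]$. The interval of~$q_{t,x}$ overlaps $[-i,i]$ exactly for $i\le y$, and that of~$q_{t,z}$ exactly for $i\ge y$. Hence all requirements are met.

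The orientation used here does not depend on the solution, so it may also be prescribed.
\end{proof}

\section{Concluding Remarks}

Oriented interval graphs can be recognized in linear time, and this remains true when any selection of the orientation, the clique order, and the containment edges is prescribed. This answers the recognition question of Gutowski et al.~\cite{GD22} and both questions left open by Bachmann et al.~\cite{ESA26}.

The reduction for Theorem~\ref{thm:hard} requires some edges to be nested and others to overlap. We have not determined the complexity when only one of these two kinds of requirement is allowed. It would also be interesting to describe the minimal mixed graphs that are not oriented interval graphs. Odd cycles in the conflict graph are one source of such graphs.

\begin{thebibliography}{99}

\bibitem{ESA26}
L.~P. Bachmann, J.~Fiala, M.~M\"unch, I.~Rutter, P.~Stumpf, and A.~Wolff.
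Towards the recognition of oriented interval graphs.
In \emph{Proc.\ ESA 2026}, LIPIcs 388, article 146, 2026. Full version: arXiv:2607.05191.

\bibitem{BR16}
T.~Bl\"asius and I.~Rutter.
Simultaneous PQ-ordering with applications to constrained embedding problems.
\emph{ACM Trans. Algorithms}, 12(2), article 16, 2016.

\bibitem{BL76}
K.~S. Booth and G.~S. Lueker.
Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms.
\emph{J. Comput. Syst. Sci.}, 13(3):335--379, 1976.

\bibitem{EI71}
S.~Even and A.~Itai.
Queues, stacks and graphs.
In \emph{Theory of Machines and Computations}, pages 71--86. Academic Press, 1971.

\bibitem{FG65}
D.~R. Fulkerson and O.~A. Gross.
Incidence matrices and interval graphs.
\emph{Pacific J. Math.}, 15(3):835--855, 1965.

\bibitem{Gallai67}
T.~Gallai.
Transitiv orientierbare Graphen.
\emph{Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.

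\bibitem{GKS94}
M.~C. Golumbic, H.~Kaplan, and R.~Shamir.
On the complexity of DNA physical mapping.
\emph{Adv. Appl. Math.}, 15(3):251--261, 1994.

\bibitem{ISAAC23}
G.~Gutowski, K.~Junosza-Szaniawski, F.~Klesen, P.~Rz\k{a}\.zewski, A.~Wolff, and J.~Zink.
Coloring and recognizing mixed interval graphs.
In \emph{Proc.\ ISAAC 2023}, LIPIcs 283, article 36, 2023. arXiv:2303.07960.

\bibitem{GD22}
G.~Gutowski, F.~Mittelst\"adt, I.~Rutter, J.~Spoerhase, A.~Wolff, and J.~Zink.
Coloring mixed and directional interval graphs.
In \emph{Proc.\ GD 2022}. Springer, 2023. arXiv:2208.14250.

\bibitem{HT84}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
\emph{SIAM J. Comput.}, 13(2):338--355, 1984.

\bibitem{KKOSV17}
P.~Klav\'ik, J.~Kratochv\'il, Y.~Otachi, T.~Saitoh, and T.~Vysko\v{c}il.
Extending partial representations of interval graphs.
\emph{Algorithmica}, 78(3):945--967, 2017. arXiv:1306.2182.

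\bibitem{MS99}
R.~M. McConnell and J.~P. Spinrad.
Modular decomposition and transitive orientation.
\emph{Discrete Math.}, 201:189--241, 1999.

\bibitem{MRS24}
M.~M\"unch, I.~Rutter, and P.~Stumpf.
Partial and simultaneous transitive orientations via modular decompositions.
\emph{Algorithmica}, 86, 2024. arXiv:2209.13175.

\bibitem{Opatrny79}
J.~Opatrny.
Total ordering problem.
\emph{SIAM J. Comput.}, 8(1):111--114, 1979.

\end{thebibliography}

\end{document}
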